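\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Joseph's conjectures for long commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $k$, the probabilities with which the word
$[x_1,\ldots,x_k]$ vanishes in finite groups form a set which is well ordered
by $>$ and has only rational limit points. This answers two questions of Shalev.
The case $k=2$ was conjectured by Joseph in 1977 and proved by Eberhard.

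Consequences for profinite groups and for multilinear maps are also given.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Eberhard \cite{E} states that the commuting probabilities of finite
groups form a set which is well ordered by $>$, and that every limit point of this
set is rational. These were the first two of three conjectures made by Joseph \cite{J}.
Hegarty \cite{H} had earlier confirmed them above $2/9$. The third conjecture,
that the set becomes closed when $0$ is added, was proved by Browning \cite{B}.

In this paper we prove the first two conjectures for commutators of any length.
Write $[a,b]=a^{-1}b^{-1}ab$, and let $w_k=[x_1,\ldots,x_k]$ be the left normed
commutator. For a finite group $G$, let $Pr_k(G)$ be the probability that $w_k$ takes
the value $1$ on independent uniform elements of $G$, and put
\[
\mathcal{P}_k=\{Pr_k(G): G \text{ a finite group}\}.
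\]
Shalev \cite{S} studied the groups in which this probability is bounded away from
zero. The last problem of his paper asks whether, for $k\ge 3$, the limit points of
$\mathcal{P}_k$ are rational, and whether $\mathcal{P}_k$ is well ordered by $>$.

It is known that $\mathcal{P}_k$ has a gap at the top: its largest element below $1$
is $1-3/2^{k+1}$ (see \cite{G} for $k=2$ and \cite{ERL} in general). Martino, Tointon,
Valiunas and Ventura \cite{MTVV} showed that $Pr_k$ is submultiplicative in group
extensions, and Eberhard and Shumyatsky \cite{ES} determined the structure of finite
groups with $Pr_3(G)\ge\e$. As far as we know, Shalev's two questions have remained
open for every $k\ge 3$. Our main result answers both.

\begin{thm}\label{main}
For every positive integer $k$, the set $\mathcal{P}_k$ is well ordered by $>$, and
all its limit points are rational.
\end{thm}

Thus the gap below $1$ is repeated below every positive number: given $k$ and $\alpha>0$,
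there is $\e>0$ such that no finite group satisfies $\alpha-\e<Pr_k(G)<\alpha$.
This is not a general property of words. The probability that $x^2=1$ in the
extraspecial group of order $2^{2n+1}$ and minus type is $1/2-2^{-n-1}$, which
increases with $n$.

For a profinite group $G$, define $Pr_k(G)$ using the Haar measure.

\begin{cor}\label{profinite}
The number $Pr_k(G)$ is rational for every profinite group $G$. For fixed $k$, these
numbers form a set which is well ordered by $>$.
\end{cor}

In particular, if $w_k$ is a probabilistic identity of a residually finite group in the
sense of \cite{S}, then it holds with rational probability. Finite generation is not needed.

We obtain Theorem \ref{main} from a version in which the first entry of the commutator is
a constant. For a finite group $G$, an element $c\in G$ and $r\ge 0$, define
\[
f_r(c)=Prob([c,x_1,\ldots,x_r]=1),
\]
where $x_1,\ldots,x_r\in G$ are independent and uniform. Let $\mathcal{S}_r$ be the set of
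all the numbers $f_r(c)$, as both $G$ and $c$ vary.

\begin{thm}\label{constant}
For every $r\ge 0$, the set $\mathcal{S}_r$ is well ordered by $>$, and all its limit
points are rational.
\end{thm}

This version contains the corresponding statement in multilinear algebra.

\begin{cor}\label{multilinear}
Fix $r\ge 1$. As $F:A_1\times\cdots\times A_r\to B$ ranges over all multilinear maps
of finite abelian groups, the numbers $Prob(F=0)$ form a set which is well ordered by
$>$ and has only rational limit points.
\end{cor}

For tensors over one fixed finite field, the well ordering in Corollary \ref{multilinear}
follows from the restriction theorem of Blatter, Draisma and Rupniewski \cite{BDR}.
Biased multilinear maps of arbitrary finite abelian groups were studied by Eberhard and
Sabatini \cite{ESa}.

Eberhard's proof for $k=2$ uses P.M. Neumann's theorem \cite{N} to write the commuting
probability as a short Egyptian fraction. We do not look for a formula of this kind, and
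we need neither the theory of partition rank nor the classification of finite simple groups.
Instead we average over one variable at a time, in an ultraproduct.
The function $\phi$ being averaged is positive definite, and by induction its values
lie in a well ordered set. These two facts force $\phi$ to be almost everywhere
constant on each coset of some subgroup of finite index, up to infinitesimals.
This gives rationality. We then show that $\phi$ is at least as large as this
constant at \emph{every} point of the coset. This gives well ordering.
The argument is not effective, and it does not decide Joseph's third conjecture for $k\ge3$.

\bigskip

\section{Proofs}

We begin with two lemmas on finite groups. Three lemmas on ultraproducts then lead to
the inductive step, Proposition \ref{step}, from which all the results above follow.

Recall that a function $\phi$ on a group is \emph{positive definite} if all the matrices
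$(\phi(y_ay_b^{-1}))_{a,b}$ are positive semidefinite. Such a function satisfies
$\phi(x^{-1})=\overline{\phi(x)}$ and $|\phi(x)|\le\phi(1)$. If $\phi(e)=\phi(1)$, then
$\phi(xe)=\phi(x)$ for all $x$. On a finite group, the positive definite functions are
those of the form
\begin{equation}\label{fourier}
\phi=\sum_\chi\phi_\chi,\qquad \phi_\chi(x)=\tr(A_\chi\rho_\chi(x)),
\end{equation}
where $\rho_\chi$ runs over the irreducible unitary representations and the matrices $A_\chi$
are positive semidefinite. We write $\E\phi$ for the average of $\phi$.

Note that $f_0$ is the indicator function of $\{1\}$, and that
\begin{equation}\label{recursion}
f_{r+1}(c)=\E_x f_r([c,x]),\qquad Pr_{r+1}(G)=\E_x f_r(x).
\end{equation}

\begin{lem}\label{pd}
Let $G$ be a finite group. Then $f_r$ is a positive definite class function, and the
function $x\mapsto f_r([c,x])$ is positive definite for every $c\in G$.
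\end{lem}

\begin{proof}
It is clear that $f_r$ is a class function and that $f_0$ is positive definite.
Suppose $f_r$ is positive definite. Conjugation by $y_b$ gives
\[
f_r([c,y_ay_b^{-1}])=f_r\big((c^{y_b})^{-1}c^{y_a}\big),
\]
and the matrix on the right is positive semidefinite. This proves the second assertion
for $f_r$. Since $f_r$ is real we have $f_r([c,x])=f_r([x,c])$. So by \eqref{recursion} the
function $f_{r+1}$ is an average of the positive definite functions $c\mapsto f_r([x,c])$.
\end{proof}

The next lemma shows that an upper bound on $f_r(c)$ can be certified by a bounded number
of non-trivial commutators. It is a non-abelian counterpart of the fact that restricting
a tensor cannot decrease its bias \cite{L}. For a finite list $T$ of $r$-tuples, let $\tau_T(a)$
be the proportion of $t=(t_1,\ldots,t_r)$ in $T$ for which
$[a,t]:=[a,t_1,\ldots,t_r]$ is trivial.

\begin{lem}\label{test}
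Let $G$ be a finite group, $c\in G$ and $m\ge 1$. There is a list $T$ of $m^{2r}$ elements
of $G^r$ such that
\[
f_r(a)\le\tau_T(a)\ \text{ for all }a\in G,\qquad\text{and}\qquad \tau_T(c)\le f_r(c)+r/m.
\]
\end{lem}

\begin{proof}
If $\phi$ is positive definite then so is $\phi-\E\phi$, by \eqref{fourier}. Therefore
\[
\E\phi\le m^{-2}\sum_{a,b=1}^m\phi(y_ay_b^{-1})
\]
for any $y_1,\ldots,y_m\in G$. Take $r$ lists $Y_1,\ldots,Y_r$ of the form $(y_ay_b^{-1})_{a,b}$,
and put $T=Y_1\times\cdots\times Y_r$. Applying the last inequality $r$ times, by means
of \eqref{recursion} and Lemma \ref{pd}, we find that $f_r\le\tau_T$ for every such $T$.

Now choose the $rm$ elements defining $T$ independently and uniformly. At most a proportion
$r/m$ of the members of $T$ use a diagonal entry $y_ay_a^{-1}$. Each of the other members
is uniformly distributed in $G^r$. So the expectation of $\tau_T(c)$ is at most $f_r(c)+r/m$.
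\end{proof}

\medskip

We now fix a non-principal ultrafilter on the positive integers. A sequence in $[0,1]$
defines a hyperreal number $s$, whose standard part $\st s$ is the limit of the
sequence along the ultrafilter.

\begin{defn}
A hyperreal number $s\in[0,1]$ is \emph{tame} if $\st s$ is rational and $s\ge\st s$.
A subset of $[0,1]$ is \emph{tame} if every sequence in it defines a tame number.
\end{defn}

If $S$ is tame, then its closure $\overline S$ consists of rationals. A strictly increasing
sequence defines a number smaller than its standard part, so $S$ contains no such sequence.
Neither does $\overline S$, since a strictly increasing sequence in $\overline S$ can be perturbed
to one in $S$. Hence $\overline S$ is well ordered by $>$. Our aim is to show that $\mathcal{S}_r$
and $\mathcal{P}_k$ are tame.

Let $\G$ be the ultraproduct of a sequence of finite groups $G_i$. Ultraproducts of subsets
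and of functions are called \emph{internal}. In particular $f_r$ is an internal function on $\G$,
with hyperreal values. The normalized counting measures induce the Loeb probability measure $\mu$ on
$\G$, which is translation invariant, and likewise on the powers of $\G$. An internal function
$\phi=(\phi_i)$ with values in $[0,1]$ has a hyperreal average $\E\phi=(\E\phi_i)$, and
$\st\E\phi=\int\st\phi\,d\mu$. We use three standard facts.

\begin{enumerate}
\item[(U1)] If countably many internal sets cover an internal set, then finitely many of them do.
\item[(U2)] An internal subset of $\G^m$ is null if all its fibres in one coordinate direction are null.
\item[(U3)] A subgroup of positive measure which is a countable union of internal sets
is internal and has finite index.
\end{enumerate}

Fact (U1) is countable saturation. For (U2), choose a largest fibre in each $G_i$. In (U3) the
index is finite by invariance of $\mu$. The complement of the subgroup is then also a countable
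union of internal sets, and (U1) applies.

Let $\U$ be the family of internal normal subgroups of finite index in $\G$. Every internal
subgroup of finite index contains a member of $\U$. For $U\in\U$ and $j\ge0$ put
\[
Z_j(U)=\{a\in\G:[a,e_1,\ldots,e_j]=1\text{ for all }e_1,\ldots,e_j\in U\}.
\]
Then $Z_0(U)=1$, and $Z_{j+1}(U)$ is the centralizer of $U$ modulo $Z_j(U)$. So these are internal
normal subgroups of $\G$. They grow when $j$ increases or $U$ decreases. Hence
\[
Z(U)=\bigcup_jZ_j(U)\qquad\text{and}\qquad\Z=\bigcup_{U\in\U}Z(U)
\]
are normal subgroups. The group $\Z$ is the increasing union of the internal sets
\[
\Z_n=\{a: a\in Z_n(U)\text{ for some }U\in\U\text{ of index at most }n\}.
\]

In order to treat the two averages in \eqref{recursion} together, call a map $u:\G\to\G$
\emph{admissible} if it is either the identity map or the map $x\mapsto[c,x]$ for some $c\in\G$.
In both cases the preimage of a normal subgroup is a subgroup. Moreover, since
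$[c,xy]=[c,y][c,x]^y$, the element $u(e_1\cdots e_m)$ is a product of conjugates of
$u(e_1),\ldots,u(e_m)$, each occurring once.

The following lemma is in the spirit of \cite{N}, \cite{ES} and of the work of Hempel and
Palac\'in \cite{HP} on FC-nilpotent groups. We need only a qualitative statement.

\begin{lem}\label{nilp}
\textup{(i)} Let $u$ be admissible, and suppose $\mu(u^{-1}(\Z))>0$. Then
$u(U)\subseteq Z_j(U)$ for some $U\in\U$ and some $j$.

\textup{(ii)} If $a\in\G$ and $\st f_r(a)>0$, then $a\in\Z$.
\end{lem}

\begin{proof}
(i) By (U3) the subgroup $H=u^{-1}(\Z)$ is internal and has finite index. By (U1) we have
$u(H)\subseteq\Z_n$ for some $n$. For each $e\in H$ choose $U_e\in\U$ of index at most $n$ with
$u(e)\in Z_n(U_e)$. We make this choice in each $G_i$, so that it is internal.

It suffices to find $V\in\U$ and $j$ such that the internal subgroup $u^{-1}(Z_j(V))$ has positive
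measure. Indeed, we can then take for $U$ any member of $\U$ contained in this subgroup and in $V$.
So assume that all these subgroups are null.

Choose $m\ge2$ with $2^m>n$. Given $e_1,\ldots,e_m\in H$, put
\[
a_i=u(e_i),\qquad V_i=\bigcap_{l\ne i}U_{e_l}.
\]
The subgroup $V_i$ does not depend on $e_i$. Hence, by (U2), for each $i$ and $j$ the tuples with
$a_i\in Z_j(V_i)$ form a null set. We may therefore fix a tuple such that $a_i\notin Z(V_i)$ for
all $i$. Let $e=e_1\cdots e_m$ and $K_i=U_eU_{e_i}$.

We claim that $V_i\not\le K_i$. Work modulo $Z(V_i)$, and let $M$ be the normal closure of $a_i$ in
this quotient. The elements $a_l$ with $l\ne i$ are trivial there, so $u(e)$ is conjugate to $a_i$.
Consequently $n$ successive commutations with $U_e$ reduce $M$ to the trivial group, and so do
$n$ commutations with $U_{e_i}$. For normal subgroups we have $[X,YY']=[X,Y][X,Y']$. So, as in
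Fitting's theorem, $2n$ commutations with $K_i$ reduce $M$ to the trivial group.

If $V_i\le K_i$, it follows that the internal set
\[
\{[a_i,x_1,\ldots,x_{2n}]:x_1,\ldots,x_{2n}\in V_i\}
\]
lies in $Z(V_i)$. By (U1) it lies in some $Z_j(V_i)$. Then $a_i\in Z_{j+2n}(V_i)$, contrary to our
choice. This proves the claim.

On the other hand, $V_i\le U_{e_l}\le K_l$ for $l\ne i$. Thus the chain
\[
\G>K_1>K_1\cap K_2>\cdots>K_1\cap\cdots\cap K_m
\]
is strictly decreasing. Its last term contains $U_e$, so $n\ge|\G:U_e|\ge2^m$, a contradiction.

(ii) We use induction on $r$, the case $r=0$ being trivial. Let $u(x)=[a,x]$.
By \eqref{recursion}, $\st f_{r-1}(u(x))>0$ on a set of positive measure. This set lies in $u^{-1}(\Z)$
by the induction hypothesis. Part (i) gives $U$ and $j$ with $u(U)\subseteq Z_j(U)$, which means that
$a\in Z_{j+1}(U)$.
\end{proof}

Next we show that finitely many non-trivial commutators stay non-trivial, with positive
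probability, under a random perturbation. This is a polynomial recurrence argument. It uses the cube
groups of Host and Kra \cite{HK}, whose relevant property we reprove. It also uses Folkman's theorem
\cite[\S3.4]{GRS}: for all $q$ and $D$ there is $L$ such that, whenever the non-empty subsets of
$\{1,\ldots,L\}$ are coloured with $q$ colours, there are $D$ disjoint non-empty subsets all of whose
non-empty unions have the same colour.

\begin{lem}\label{persist}
Let $u$ be admissible, and suppose $u(U)\subseteq Z_j(U)$, where $U\in\U$. Let $d\in\G$, and let $T$ be a
finite set of $r$-tuples such that $[u(d),t]\ne1$ for all $t\in T$. Then
\[
\mu\{e\in U:[u(de),t]\ne1\text{ for all }t\in T\}>0.
\]
\end{lem}

\begin{proof}
Put $N_1=U\cap Z_j(U)$ and $N_{i+1}=[N_i,U]$. These are normal subgroups of $\G$, and $N_D=1$ for $D=j+1$.
Since $N_l\le\gamma_l(U)$, the three subgroups lemma gives $[N_i,N_l]\le N_{i+l}$.

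We have $u(de)=u(d)v(e)$, where $v(e)=e$ if $u$ is the identity map, and $v(e)=[c^d,e]$ if $u(x)=[c,x]$.
In both cases $v(U)\subseteq N_1$.

Consider the group of all functions from the power set of $\{1,\ldots,D\}$ to $\G$. For $g\in\G$ and a
subset $R$, let $g^{(R)}$ be the function equal to $g$ on the sets containing $R$ and to $1$ elsewhere. Then
\begin{equation}\label{cube}
[g^{(R)},h^{(R')}]=[g,h]^{(R\cup R')}.
\end{equation}
Let $\C$ be the subgroup generated by all $g^{(R)}$ with $R\ne\emptyset$ and $g\in N_{|R|}$. It is
normalized by the constant functions. By \eqref{cube} it is also normalized by the functions
$e^{(\{i\})}$ with $e\in U$.

We claim that if $\gamma\in\C$ takes the same value $g$ on all non-empty sets, then $g=1$.
To see this, list the non-empty sets in order of non-decreasing size. The union of two sets comes no
earlier than either of them. So, by \eqref{cube}, the generators belonging to one set normalize the
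subgroup generated by those belonging to later sets. It follows that $\gamma$ is an ordered product
$\prod_Rg_R^{(R)}$ with $g_R\in N_{|R|}$. Evaluating this product at $R$, we obtain by induction on $|R|$ that
\[
g_R=g^{(-1)^{|R|-1}}.
\]
For $R=\{1,\ldots,D\}$ this gives $g\in N_D=1$, as claimed.

Now suppose the set in the lemma is null. Take $L$ from Folkman's theorem, with $q=|T|$.
Given $e_1,\ldots,e_L\in U$ and a subset $S$ of the indices, let $e_S$ be the product of the $e_l$ with
$l\in S$, in increasing order. If the $e_l$ are independent and uniform in $U$, then $e_S$ is uniform in $U$
for every $S\neq\emptyset$. So we can choose them in such a way that for every $S\ne\emptyset$ some
$t\in T$ satisfies $[u(de_S),t]=1$. Colour $S$ by such a $t$. We obtain disjoint non-empty sets
$S_1,\ldots,S_D$ and a single $t\in T$ such that
\begin{equation}\label{mono}
[u(d\,\eta(I)),t]=1\quad\text{for all }I\ne\emptyset,
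\end{equation}
where $\eta(I)=e_S$ for $S=\bigcup_{i\in I}S_i$.

The function $\eta$ is a product of functions $e_l^{(\{i\})}$. Hence $I\mapsto v(\eta(I))$ is a product of
functions $v(e_l)^{(\{i\})}$, possibly conjugated by products of functions $e_{l'}^{(\{i'\})}$.
It therefore belongs to $\C$. As the constants normalize $\C$, the function
\[
I\mapsto[u(d),t]^{-1}\,[u(d)v(\eta(I)),t]
\]
belongs to $\C$ too. By \eqref{mono} it equals $[u(d),t]^{-1}$ on all non-empty sets.
The claim now gives $[u(d),t]=1$, a contradiction.
\end{proof}

The last lemma is where well ordering at one stage yields finiteness at the next. Its proof starts with the
usual splitting of a positive definite function into an almost periodic part and a negligible part.

\begin{lem}\label{finite}
Let $S\subseteq[0,1]$ be a closed set which is well ordered by $>$. Let $\phi=(\phi_i)$ be an internal
function, where each $\phi_i:G_i\to[0,1]$ is positive definite, and suppose $\st\phi$ takes values in $S$.
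Then there are $U\in\U$ and a function $\psi:\G\to S$, constant on the cosets of $U$, such that
$\st\phi=\psi$ almost everywhere.
\end{lem}

\begin{proof}
We first work in a single group $G_i$, omitting the index $i$. In the notation of \eqref{fourier}, put
$m_\chi=\tr A_\chi$. Then $\sum m_\chi=\phi(1)\le1$. The functions $\phi_\chi$ are orthogonal, and
\[
\E|\phi_\chi|^2=\tr(A_\chi^2)/\chi(1)\le m_\chi^2/\chi(1).
\]
For $n\ge1$, let $\phi^{(n)}$ be the sum of those $\phi_\chi$ for which $m_\chi\ge\chi(1)/n$, and let
$\rho^{(n)}$ be the direct sum of the corresponding representations. Then $\rho^{(n)}$ has dimension at most $n$, and
\[
\E|\phi-\phi^{(n)}|^2\le1/n,\qquad|\phi^{(n)}(xe)-\phi^{(n)}(x)|\le\|\rho^{(n)}(e)-1\|,
\]
where $\|\cdot\|$ is the operator norm. For $n'\ge n$ the difference $\phi^{(n')}-\phi^{(n)}$ is positive
definite, so it is bounded in absolute value by its value at $1$.

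Now pass to $\G$. The numbers $\st\phi^{(n)}(1)$ form a bounded non-decreasing sequence. Hence the functions
$\st\phi^{(n)}$ converge uniformly to a positive definite function $\psi$, and $\psi=\st\phi$ almost everywhere.

The unitary groups of dimension at most $n$ can be covered by finitely many sets of diameter at most
$\delta$. By the pigeonhole principle, the internal set $\{e:\|\rho^{(n)}(e)-1\|\le\delta\}$ therefore has
positive measure. So for every $\delta>0$ there is an internal set $B_\delta$ of positive measure such that
\[
|\psi(xe)-\psi(x)|\le\delta\quad\text{for all }x\in\G,\ e\in B_\delta.
\]
Each set $xB_\delta$ contains a point at which $\psi=\st\phi\in S$. As $S$ is closed, $\psi(x)\in S$ for
every $x$.

Let $s=\psi(1)$, which is the largest value of $\psi$. Since $S$ has no strictly increasing sequence, it misses
the interval $[s-\delta,s)$ for some $\delta>0$. Then $\psi=s$ on $B_\delta$. By positive definiteness,
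$\psi$ is invariant under right translation by the subgroup generated by $B_\delta$. By (U3) this subgroup is
internal and has finite index, so it contains a member of $\U$.
\end{proof}

\begin{prop}\label{step}
Suppose $\mathcal{S}_r$ is tame. Let $u$ be admissible, and let $\phi(x)=f_r(u(x))$. Then $\E\phi$ is tame.
\end{prop}

\begin{proof}
Since $\E\phi\ge0$, we may assume that $\st\E\phi>0$. Then $\st\phi>0$ on a set of positive measure.
By Lemma \ref{nilp}(ii) this set lies in $u^{-1}(\Z)$. So by Lemma \ref{nilp}(i) there are $U\in\U$ and $j$ with
$u(U)\subseteq Z_j(U)$. This inclusion remains true if $U$ is replaced by a smaller member of $\U$.

By Lemma \ref{pd} we may apply Lemma \ref{finite} to $\phi$, with $S=\overline{\mathcal{S}_r}$. After shrinking $U$,
we obtain a function $\psi:\G\to\overline{\mathcal{S}_r}$, constant on the cosets of $U$, such that $\st\phi=\psi$
almost everywhere. This function is internal and takes finitely many values, all rational. Therefore
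\[
\st\E\phi=\frac1{|\G:U|}\sum_{dU\in\G/U}\psi(d)=\E\psi
\]
is rational.

We claim that $\st\phi(d)\ge\psi(d)$ for every $d\in\G$. Suppose this fails for some $d$, and choose $m$ with
$\st\phi(d)+r/m<\psi(d)$. Apply Lemma \ref{test} in each $G_i$, to the coordinates of $u(d)$. This gives a finite
list $T$ of $r$-tuples in $\G$ such that $f_r\le\tau_T$ on $\G$ and
\[
\tau_T(u(d))<\psi(d).
\]
Now apply Lemma \ref{persist} to those $t\in T$ for which $[u(d),t]\ne1$. We obtain a set of elements $e\in U$, of
positive measure, for which $\tau_T(u(de))\le\tau_T(u(d))$. For these elements
\[
\st\phi(de)\le\tau_T(u(de))\le\tau_T(u(d))<\psi(d)=\psi(de).
\]
This is impossible, since $\st\phi=\psi$ almost everywhere. The claim follows.

Each value $\phi(d)$ is defined by a sequence in $\mathcal{S}_r$, so it is tame. Hence
\[
\phi(d)\ge\st\phi(d)\ge\psi(d)\quad\text{for all }d\in\G,
\]
with no infinitesimal error. Both $\phi$ and $\psi$ are internal, so this inequality holds throughout $G_i$ for
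almost all $i$. Averaging gives $\E\phi\ge\E\psi=\st\E\phi$.
\end{proof}

\medskip

We can now prove Theorems \ref{constant} and \ref{main}.

\begin{proof}
The set $\mathcal{S}_0=\{0,1\}$ is tame. Suppose $\mathcal{S}_r$ is tame. A sequence in $\mathcal{S}_{r+1}$ is given
by finite groups $G_i$ and elements $c_i\in G_i$. Let $\G$ be the ultraproduct, let $c=(c_i)$, and let $u(x)=[c,x]$.
By \eqref{recursion} the sequence defines the number $\E_xf_r(u(x))$, which is tame by Proposition \ref{step}.
By induction every $\mathcal{S}_r$ is tame, and this proves Theorem \ref{constant}.

Similarly, a sequence $Pr_k(G_i)$ defines the number $\E_xf_{k-1}(x)$. This is tame by Proposition \ref{step},
applied with $r=k-1$ and with $u$ the identity map. Thus $\mathcal{P}_k$ is tame, and Theorem \ref{main} follows.
\end{proof}

If $G$ is profinite, then $Pr_k(G)$ is the infimum of the numbers $Pr_k(G/N)$ over the open normal subgroups $N$.
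So it lies in $\overline{\mathcal{P}_k}$, which consists of rationals and is well ordered by $>$. This proves
Corollary \ref{profinite}.

It remains to prove Corollary \ref{multilinear}.

\begin{proof}
We show that $Prob(F=0)\in\mathcal{S}_r$. Let $V_0=\mathbb{Z}/m\mathbb{Z}$, where $m\ge1$ annihilates $B$ and all the $A_i$.
Let $V_i=A_1\otimes\cdots\otimes A_i$ for $0<i<r$, and let $V_r=B$. For $a\in A_i$ define
$\theta_i(a):V_{i-1}\to V_i$ by $t\mapsto t\otimes a$ if $i<r$, and by $t\mapsto F(t\otimes a)$ if $i=r$.

Let $L$ be the group of unitriangular automorphisms of $V=V_0\oplus\cdots\oplus V_r$ whose component
$V_{i-1}\to V_i$ lies in $\theta_i(A_i)$ for each $i$. These components define a surjective homomorphism from $L$ to
$\prod_i\theta_i(A_i)$. Put $G=V\rtimes L$ and $c=1\in V_0$. Suppose $x_i\in G$ has image $g_i\in L$, and that the
$i$th component of $g_i$ is $\theta_i(a_i)$. Then
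\[
[c,x_1,\ldots,x_r]=c(g_1-1)\cdots(g_r-1)=F(a_1,\ldots,a_r).
\]
If the $x_i$ are independent and uniform, then so are the $\theta_i(a_i)\in\theta_i(A_i)$.
Hence $Prob(F=0)=f_r(c)$, and Theorem \ref{constant} applies.
\end{proof}

\bigskip

\section{Related problems}

Several questions are left open. The first is Joseph's third conjecture for long commutators.

\begin{prob}
Let $k\ge3$. Is $\mathcal{P}_k\cup\{0\}$ closed?
\end{prob}

Our proof expresses a limit point as an average of finitely many rationals, but it does not construct a finite
group attaining this value.

By Theorem \ref{main}, each set $\mathcal{P}_k$ has an order type, which is a countable ordinal.
For $k=2$ it is $\omega^\omega$ \cite{B}.

\begin{prob}
Find the order type of $(\mathcal{P}_k,>)$ for $k\ge3$.
\end{prob}

The ultraproduct argument gives no estimate for the gaps.

\begin{prob}
Given $k$ and a rational number $\alpha\in(0,1]$, find an explicit $\e>0$ such that $\mathcal{P}_k$ misses
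the interval $(\alpha-\e,\alpha)$.
\end{prob}

Finally, one may replace $w_k$ by any of the general commutator words of \cite{S}, such as
$[[x_1,x_2],[x_3,x_4]]$.

\begin{prob}
Does Theorem \ref{main} hold for all general commutator words?
\end{prob}

Our induction uses the left normed shape in an essential way. The variables already fixed merge into a single
constant, and this is what keeps the function of the next variable positive definite. The word $x^2$ shows that
well ordering can fail once variables are repeated. We do not know whether rationality can fail.

\begin{prob}
Is there a word $w$ such that the probabilities with which $w$ vanishes in finite groups have an irrational
limit point?
\end{prob}

\bigskip

\end{document}
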